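\documentclass[aps,twocolumn,notitlepage]{revtex4-1}
\usepackage{amssymb,amsfonts,amsmath,hyperref}
\def\ket#1{|{#1}\rangle}
\def\bra#1{\langle{#1}|}

\begin{document}

\title{Universal Steady-State Entanglement Thermal Machine Using Quantum Dots at Any Bias}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a network of quantum dots between two leads can hold uncoupled impurity spins in any chosen pure state, with fidelity arbitrarily close to one and without post-selection. The Hamiltonian is static and two-body, and any nonzero dc voltage or temperature difference is enough to run the machine. We solve its sequential-tunneling master equation exactly. The steady state is unique and carries no charge current. The number of dots and the preparation time are polynomial in the circuit size of the target, the inverse bias and the inverse error. In the ideal limit of a filled source lead, we further show that a single dot entangles two impurities of arbitrary spin exactly and maximally, whereas an exact Greenberger-Horne-Zeilinger state of five or more qubits is never the unique steady state of a two-body machine with local dissipation.
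\end{abstract}
\maketitle

\section{Introduction}

A quantum system placed between reservoirs that are out of equilibrium can settle into an entangled state without any time-dependent control \cite{Brask15}. In the smallest of these thermal machines the entanglement is weak \cite{Brask22} and appears only above a critical heat current \cite{Khandelwal20}. Maximal and multipartite entanglement can be extracted by filtering, at the price of a probabilistic output \cite{Tavakoli18,Tavakoli20}. Das \emph{et al.} \cite{Das} proposed a solid state version, in which a dot between ferromagnetic contacts is exchange coupled to two impurity spins that do not interact with each other. Their device generates a concurrence of $1/3$, and a measurement of the dot yields a Bell pair with probability $1/3$. It conserves the total impurity spin, so its output also depends on the initial state.

Deterministic machines have since been found. Small spin networks can trap a nearly perfect Bell pair \cite{Poulsen}. The strongest result known to us is that of Khandelwal \emph{et al.} \cite{Khandelwal25}, who obtain any pure entangled two-qubit state, and $n$-qubit W states, in the limit of infinite charging energy and infinite bias. They ask whether arbitrary pure states can be produced, in particular Greenberger-Horne-Zeilinger (GHZ) states and high-dimensional entanglement. Later work has obtained two-qubit Bell nonlocality \cite{Longstaff}, and GHZ-like states of directly coupled Ising spins that start in a fixed symmetry sector and see a low effective temperature \cite{Debecker}. General states are known to be accessible with engineered jump operators \cite{Kraus,VWC}, or with a clocked autonomous processor whose registers are initialized beforehand \cite{Meier}.

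In this manuscript we show that two thermal leads, tunneling, Coulomb blockade, static fields and Heisenberg exchange suffice to approach \emph{every} state, from every initial condition. Moreover, the bias need not be large. The impurities in our machine are maximally mixed at equilibrium, yet for any nonzero voltage or temperature difference the machine can be built to reach any fidelity below one. We also settle what can be done exactly in the two cases singled out in Ref.~\cite{Khandelwal25}. High-dimensional maximal entanglement needs only the single dot of Ref.~\cite{Das}, with modified couplings, while exact GHZ states of five or more qubits are excluded.

Several ingredients are borrowed. A particle that applies gates as it hops is Feynman's computer \cite{Feynman}, of which perturbative two-body versions exist \cite{LloydTerhal}. Resetting qubits in the frame of a preparation circuit is the method of Kraus \emph{et al.} \cite{Kraus}. Driving reversible logic with a weak bias goes back to Bennett \cite{Bennett}, and the accumulation of a bias over many transitions is used in multilevel thermal machines \cite{Silva}. Our contribution is an exact two-body realization, together with a logic for which the biased problem can be solved in closed form with all backward processes included.

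We first describe the network and diagonalize its Hamiltonian. We then set up the transport problem and derive the steady state and the relaxation time. Finally we state the universality result, discuss the control parameters, and turn to exact entanglement generation. We set $\hbar=1$.

\section{Model}

The target is a state $\ket{\psi}=C\ket{0\cdots0}$ of $n$ spin-$1/2$ impurities, where $C$ is a circuit of $g$ one-qubit and CNOT gates. Every pure state has such a circuit \cite{Barenco}. Another $m\ge0$ impurities form a counter with $K=2^m$ values. For the impurities we use the orthonormal basis
\begin{equation}
\ket{x}=\ket{c}\otimes C\ket{y},\qquad x=(c,y),
\label{basis}
\end{equation}
where $0\le c<K$ and $0\le y<2^n$ are written in binary. The target corresponds to $y=0$. The impurities have no Hamiltonian of their own and no mutual coupling.

\subsection{Hamiltonian of the network}

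The dots lie on two rails $r=0,1$. Each rail has an entrance dot, then a sequence of pairs of dots $(l,r,+)$ and $(l,r,-)$ with $l=1,\dots,M/2-1$, and then an exit dot. There are $2M$ dots in total. The Hamiltonian of the dots and impurities is
\begin{equation}
\begin{split}
H_S={}&\epsilon\hat N+\frac U2\hat N(\hat N-1)+H_{T}\\
&+J\sum_{l,r}\left(\hat w_{lr+}-\hat w_{lr-}\right),
\end{split}
\label{HS}
\end{equation}
where $\hat N$ counts the electrons on the network and $J>0$. As in Refs.~\cite{Das,Khandelwal25} we take $U\to\infty$, so that $\hat N\le1$. The onsite term of a dot $a$ is one of
\begin{equation}
\hat w_a=\hat n_a,\quad 2\,\mathbf e\cdot\mathbf S_a,\quad
\tfrac12\hat n_a+2\,\mathbf S_a\cdot\mathbf I_i ,
\label{onsite}
\end{equation}
with the same choice on both dots of a pair. Here $\hat n_a$ and $\mathbf S_a$ are the occupation and spin of the dot, $\mathbf e$ is a unit vector and $\mathbf I_i$ is the spin of impurity $i$. These terms are a level shift, a Zeeman field and a Heisenberg exchange. On an occupied dot they act as an operator $w_{lr}$ which is, respectively, the identity, the Pauli operator $\mathbf e\cdot\boldsymbol\sigma$ on the electron, and the SWAP of the electron spin with impurity $i$. All three are Hermitian and unitary.

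We label the electron spin by $s=0,1$ for $\uparrow,\downarrow$ and introduce orbitals $j=1,\dots,M$ on each rail. Orbitals $1$ and $M$ are the entrance and exit dots. The others are
\begin{equation}
\begin{split}
d_{2l,rs}&=(d_{lr+,s}+d_{lr-,s})/\sqrt2,\\
d_{2l+1,rs}&=(d_{lr+,s}-d_{lr-,s})/\sqrt2 .
\end{split}
\label{orbitals}
\end{equation}
The tunneling term is
\begin{equation}
H_T=J\sum_{j\ \mathrm{odd}}\sum_{r,r',s}(O_j)_{r'r}\,
d^\dagger_{j+1,r's}d_{j,rs}+\mathrm{h.c.},
\end{equation}
where each $O_j$ is the $2\times2$ identity or Hadamard matrix. In terms of the physical dots, $H_T$ is spin-independent hopping between neighboring pairs, with real amplitudes of both signs.

The opposite signs in Eq.~\eqref{HS} turn an onsite coupling into a hopping term, because on each pair
\begin{equation}
\ket{+}\bra{+}-\ket{-}\bra{-}=\ket{2l+1}\bra{2l}+\mathrm{h.c.}
\end{equation}
This change of basis is familiar from flat-band ladders \cite{Creutz}. In the one-electron sector we therefore have, with no approximation,
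\begin{equation}
H_S=\epsilon+J\sum_{j=1}^{M-1}\left(\ket{j+1}\bra{j}\otimes W_j+\mathrm{h.c.}\right).
\label{clock}
\end{equation}
Here $W_j=O_j$ for odd $j$, and $W_{2l}=\sum_r\ket r\bra r\otimes w_{lr}$. Each $W_j$ is a unitary on the rail, the electron spin and the impurities.

Let $G_1=1$ and $G_{j+1}=W_jG_j$. For each label $v=(r,s,c,y)$, the vectors $\ket j\otimes G_j\ket v$ span a uniform tight-binding chain, which we call sector $v$. The eigenstates and energies are thus
\begin{equation}
\begin{gathered}
\ket{p;v}=\sum_j\phi_p(j)\,\ket j\otimes G_j\ket v,\\
\phi_p(j)=\sqrt{\tfrac{2}{M+1}}\sin\tfrac{\pi pj}{M+1},\quad
\epsilon_p=\epsilon+2J\cos\tfrac{\pi p}{M+1},
\end{gathered}
\label{eig}
\end{equation}
for $p=1,\dots,M$. Together with the states $\ket x$ of the empty network, which have zero energy, they form an orthonormal basis.

\subsection{Choice of the couplings}

Any circuit can be written as $G_M$, up to a global phase, with a bounded number of bonds per gate. To see this, note that every rotation of the electron spin is a product of two operators $\mathbf e\cdot\boldsymbol\sigma$. The choice $w_{l0}=1$, $w_{l1}=\sigma^x$ is a CNOT from rail to spin. Hadamard gates on both qubits reverse this CNOT, so rail and spin can be swapped. Exchange on both rails swaps the spin with any impurity. Hence any one or two qubits can be moved onto the electron, acted upon, and moved back. Unused bonds are set to the identity.

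We choose $G_M\ket v=\ket{\Pi v}$, where the permutation $\Pi$ of the labels $(r,s,c,y)$ consists of three successive steps:
\begin{enumerate}
\item Exchange the labels $(0,0,0,0)$ and $(1,0,0,1)$.
\item If $c=0$, shift the bits of $(s,y)$ cyclically,
\[(s,y)\mapsto\left(y\bmod2,\ \lfloor y/2\rfloor+2^{n-1}s\right).\]
\item Replace $c$ by $c-1$ modulo $K$.
\end{enumerate}
By Eq.~\eqref{basis}, the physical circuit is $C^\dagger$, followed by these steps in the computational basis, followed by $C$.

To count the gates we use Ref.~\cite{Barenco}. A NOT with $k$ controls is exactly a product of $O(k^2)$ one-qubit and CNOT gates, and of $O(k)$ such gates if one more qubit in an arbitrary state can be borrowed. Step 1 is a NOT on $r$, conditioned on all other bits being zero, placed between two CNOTs from $r$ to the lowest bit of $y$. Step 2 consists of $n$ swaps conditioned on the counter. Step 3 consists of $m$ NOTs with fewer than $m$ controls each. The rail can be borrowed in steps 2 and 3. Therefore
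\begin{equation}
M=O\!\left(g+(n+m)^2\right).
\label{size}
\end{equation}

\section{Transport through the Dot Network}

We call $\nu=(r,s)$ a channel. The left lead has a spin-up ferromagnetic contact to the entrance dot of rail $0$ and a separate normal contact to that of rail $1$. It thus couples to the channels $(0,0)$, $(1,0)$ and $(1,1)$ at $j=1$. The right lead has a normal contact to the exit dot of rail $0$, and couples to $(0,0)$ and $(0,1)$ at $j=M$. The five channels see independent lead modes, and we give them the same tunneling rate $\gamma$.

By Eq.~\eqref{eig}, the creation operators on these channels decompose as $d^\dagger_{1,\nu}=\sum_p\phi_p(1)A_{L\nu p}$ and $d^\dagger_{M,\nu}=\sum_p\phi_p(M)A_{R\nu p}$, with
\begin{equation}
\begin{split}
A_{L\nu p}&=\sum_x\ket{p;(\nu,x)}\bra x,\\
A_{R\nu p}&=\sum_x\ket{p;\Pi^{-1}(\nu,x)}\bra x .
\end{split}
\label{jumps}
\end{equation}
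For $\gamma\ll J,k_BT_\alpha$ the transport is sequential. We describe it by the secular master equation, keeping all coherences between degenerate states \cite{Davies,Braig}, as in Ref.~\cite{Das}:
\begin{equation}
\begin{split}
\dot\rho={}&-i[H_S+H_{\rm LS},\rho]
+\sum_{\alpha,\nu,p}\gamma_pf_{\alpha p}\mathcal D[A_{\alpha\nu p}]\rho\\
&+\sum_{\alpha,\nu,p}\gamma_p(1-f_{\alpha p})\mathcal D[A^\dagger_{\alpha\nu p}]\rho .
\end{split}
\label{ME}
\end{equation}
Here $\mathcal D[A]\rho=A\rho A^\dagger-\frac12\{A^\dagger A,\rho\}$, and $\gamma_p=\gamma\phi_p(1)^2=\gamma\phi_p(M)^2$, so that $\sum_p\gamma_p=\gamma$. The Fermi factors of lead $\alpha=L,R$ are
\begin{equation}
f_{\alpha p}=\frac{z_{\alpha p}}{1+z_{\alpha p}},\qquad
z_{\alpha p}=e^{-(\epsilon_p-\mu_\alpha)/k_BT_\alpha}.
\end{equation}
Virtual tunneling gives $H_{\rm LS}$, a real linear combination of the operators $A_{\alpha\nu p}^\dagger A_{\alpha\nu p}$ and $A_{\alpha\nu p}A_{\alpha\nu p}^\dagger$.

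Each $A_{\alpha\nu p}$ sends the states $\ket x$ to distinct basis states. Hence $A^\dagger A$, $AA^\dagger$ and $H_{\rm LS}$ are diagonal. It follows that diagonal density matrices stay diagonal, and that the populations of \emph{any} density matrix obey a closed rate equation. In this equation an electron enters mode $p$ from a channel of lead $\alpha$ at rate $\gamma_pf_{\alpha p}$, and returns at rate $\gamma_p(1-f_{\alpha p})$.

\begin{table}[t]
\caption{The one-electron sectors, their labels at the exit, and the leads to which they couple.}
\begin{ruledtabular}
\begin{tabular}{llc}
$v=(r,s,c,y)$ & $\Pi v$ & Leads\\
\colrule
$(0,0,c,y)$, $c\ge1$ & $(0,0,c-1,y)$ & $L,R$\\
$(0,0,0,y)$, $y\ge1$ & $(0,y\bmod2,K-1,\lfloor y/2\rfloor)$ & $L,R$\\
$(1,0,0,1)$ & $(0,0,K-1,0)$ & $L,R$\\
$(0,0,0,0)$ & $(1,1,K-1,0)$ & $L$\\
other $(1,s,c,y)$ & on rail $1$ & $L$\\
$(0,1,c,y)$ & on rail $0$ & $R$\\
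\end{tabular}
\end{ruledtabular}
\label{tab}
\end{table}

Table~\ref{tab} lists all sectors. Each couples to at least one lead, so no electron can be trapped. A sector that couples to only one lead returns the electron to it and leaves $x$ unchanged. A sector that couples to both leads will be called a link $x\to x'$, where $x$ and $x'$ are the impurity labels in $v$ and $\Pi v$.

Let $\ell(y)$ be the number of binary digits of $y$, with $\ell(0)=0$, and define the depth
\begin{equation}
D(c,y)=c+K\ell(y).
\label{depth}
\end{equation}
We call $x_0=(0,0)$ the root. Three properties follow from the first three rows of the table.
\begin{itemize}
\item[(a)] Every link lowers $D$ by exactly one.
\item[(b)] At least one link starts at each $x\ne x_0$, and none starts at $x_0$.
\item[(c)] At most one link ends at $(c,y)$ if $c<K-1$, and at most two if $c=K-1$.
\end{itemize}
Each electron transmitted from left to right thus moves the impurities one step toward the root, where transport is blocked. Once in every $K$ steps, its spin carries away one bit of $y$.

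\section{Steady State of the Master Equation}

\subsection{Uniqueness}
\label{sec:unique}

We use a standard property of Lindblad equations \cite{Baumgartner}. Write the generator as $\mathcal L\rho=X\rho+\rho X^\dagger+\sum_kL_k\rho L_k^\dagger$, with $X=-iH-\frac12\sum_kL_k^\dagger L_k$. Let $\rho\ge0$ be stationary and let $Q$ project onto its kernel. Then $Q(\mathcal L\rho)Q=0$ gives $QL_k\rho=0$ for all $k$, and $Q\mathcal L\rho=0$ then gives $QX\rho=0$. So \emph{the support of a positive stationary operator is invariant under $X$ and every $L_k$.}

We now show that the jump operators of Eq.~\eqref{ME} generate all matrices. Fix $p$ and put $B_s=A^\dagger_{R(0,s)p}A_{L(0,0)p}$. Consider rows 1, 2 and 4 of Table~\ref{tab}. For $x\neq x_0$, exactly one of $B_0,B_1$ moves $\ket x$ along a link and the other annihilates it. Both annihilate $\ket{x_0}$, and neither merges two basis states. Therefore
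\begin{equation}
\ket{x_0}\bra{x_0}=A^\dagger_{L(0,0)p}A_{L(0,0)p}-B_0^\dagger B_0-B_1^\dagger B_1 .
\end{equation}
By (a), a suitable product of $D(x)$ operators $B_s$ takes $\ket x$ to $\ket{x_0}$, and it takes no other basis state there. Multiplying it by the projector above gives $\ket{x_0}\bra x$. Every occupied basis state has the form $A_{\alpha\nu p'}\ket x$, because every sector couples to a lead. As the set of jump operators is closed under adjoints, we obtain all matrix units.

Every nonzero positive stationary operator therefore has full rank. If $\rho\ne\rho'$ were two steady states, the largest $\lambda$ with $\rho-\lambda\rho'\ge0$ would give a singular one. Hence the steady state is unique.

\subsection{Populations}

It now suffices to find stationary populations $P$ of the rate equation. In a sector coupled only to lead $\alpha$, at configuration $x$, stationarity gives $P(p;v)=z_{\alpha p}P(x)$, and there is no net flow. For a link $x\to x'$ it gives
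\begin{equation}
P(p;v)=\frac{f_{Lp}P(x)+f_{Rp}P(x')}{2-f_{Lp}-f_{Rp}} .
\label{occ}
\end{equation}
The net flow through the link, summed over $p$, is then $\Gamma_+P(x)-\Gamma_-P(x')$, where
\begin{equation}
\Gamma_+=\sum_p\frac{\gamma_pf_{Lp}(1-f_{Rp})}{2-f_{Lp}-f_{Rp}}
\label{Gamma}
\end{equation}
and $\Gamma_-$ is the same sum with $L$ and $R$ interchanged. These two rates are the same for all links. Define
\begin{equation}
\mathcal A=\ln(\Gamma_+/\Gamma_-),\qquad q=e^{-K\mathcal A}.
\end{equation}
By (a), the flow through every link vanishes for
\begin{equation}
P(x)=P(x_0)\,e^{-\mathcal AD(x)}=P(x_0)\,e^{-\mathcal Ac}\,q^{\ell(y)} .
\label{pop}
\end{equation}
This is the steady state, and it carries no charge current. When the network is empty, the $n$ target spins are in the state
\begin{equation}
\frac1Z\sum_yq^{\ell(y)}\,C\ket y\bra yC^\dagger,\qquad
Z=1+\sum_{k=1}^n2^{k-1}q^k .
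\label{target}
\end{equation}

It remains to bound the probability that the network is occupied. Put
\begin{equation}
z=\max_{\alpha,p}z_{\alpha p},\qquad\eta=5Mz .
\end{equation}
There are $5M$ transitions out of each empty state. For each of them, the rate multiplied by the lifetime of the state reached is at most $f_{\alpha p}/(1-f_{\alpha p})\le z$. So the occupied probability is at most $\eta$ times the empty probability.

Let $F$ be the fidelity with $\ket\psi$ of the reduced state of the target spins, with no conditioning. It is at least the probability that the network is empty and $y=0$, so $F\ge1/[Z(1+\eta)]$. For $q<1/2$ we have $Z\le(1-q)/(1-2q)$, and hence
\begin{equation}
1-F\le\frac{q}{1-q}+5Mz .
\label{fid}
\end{equation}

\subsection{Relaxation time}

Assume $q\le1/4$ and $z\le1$. We regard the rate equation as a Markov process and bound the mean time it takes to reach the empty state $x_0$. Define
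\begin{equation}
u_c=u\left[1+2e^{-\mathcal A(K-1-c)}\right],\qquad
u=\frac{1+\eta}{\Gamma_+-\Gamma_-}.
\end{equation}
Using $\Gamma_-=e^{-\mathcal A}\Gamma_+$ we find
\begin{equation}
\begin{split}
\Gamma_+u_c-\Gamma_-u_{c+1}&=1+\eta\qquad(c<K-1),\\
\Gamma_+u_{K-1}-2\Gamma_-u_0&=u\left[(3-4q)\Gamma_+-2\Gamma_-\right]\\
&\ge1+\eta .
\end{split}
\label{drift}
\end{equation}
On empty states let $h(x)=\sum_{i=1}^{D(x)}u_{i\bmod K}$. On an occupied state let $h$ be its lifetime plus the average of $h$ over the empty states into which it decays. The expected rate of change of $h$ is then $-1$ in every occupied state.

In an empty state $(c,y)\ne x_0$ this rate has three parts. The lifetimes contribute at most $\eta$. Each link that starts there contributes $-\Gamma_+u_c$. Each link that ends there contributes $\Gamma_-u_{(c+1)\bmod K}$. By (b), (c) and Eq.~\eqref{drift}, the sum is at most $-1$.

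Since $h\ge0$, the mean time to reach $x_0$ from any state is at most $\max h$. We have $D<K(n+1)$ and $u_c\le3u$. Also $1-f_{\alpha p}\ge1/2$ and $\gamma_p\ge8\gamma/(M+1)^3$. The mean time is therefore at most
\begin{equation}
\tau=\frac{3K(n+1)(1+\eta)}{\Gamma_+-\Gamma_-}+\frac{(M+1)^3}{4\gamma}.
\label{tau}
\end{equation}
Markov's inequality, applied to successive intervals of length $2\tau$, shows that $x_0$ has not been visited by time $t$ with probability at most $2^{1-t/2\tau}$.

Let $\mathcal B$ be the set of states that are occupied or have $y\ne0$. A process started at $x_0$ is in $\mathcal B$ at any given later time with probability at most $P(\mathcal B)/P(x_0)$, because $P$ is stationary and gives weight $P(x_0)$ to that starting point. From Eq.~\eqref{pop} and $Z-1\le2q\le1/2$,
\begin{equation}
\frac{P(\mathcal B)}{P(x_0)}\le\frac{Z-1+\eta Z}{1-e^{-\mathcal A}}
\le\frac{2q+3\eta/2}{1-e^{-\mathcal A}} .
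\end{equation}
Restarting the process at its first visit to $x_0$, we conclude that for every initial density matrix
\begin{equation}
1-F(t)\le2^{1-t/2\tau}+\frac{2q+3\eta/2}{1-e^{-\mathcal A}} .
\label{fidt}
\end{equation}

\section{Results}

Let $eV=\mu_L-\mu_R\ge0$ and $\Delta T=T_L-T_R\ge0$, not both zero. We measure the bias by
\begin{equation}
b=\min\left\{1,\frac{eV+k_B\Delta T}{k_BT_R}\right\}.
\end{equation}

\textbf{Main result.} \emph{Take any target $\ket\psi=C\ket{0\cdots0}$, any $b>0$, any $0<\delta<1$ and any $0<J\le k_BT_L/4$. Build the network with}
\begin{equation}
m=\left\lceil\log_2\left(\frac1b\ln\frac{16}{b\delta}\right)\right\rceil
\label{m}
\end{equation}
\emph{counter spins and $2M=O(g+(n+m)^2)$ dots, and set $\epsilon$ so that $z=b\delta/(60M)$. Then Eq.~\eqref{ME} has a unique steady state, which carries no charge current and has $F\ge1-\delta$. From every initial state, $F(t)\ge1-\delta$ for all $t\ge t_*$, where}
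\begin{equation}
\gamma t_*=O\!\left(\left[\frac{nM}{b^3\delta}\ln\frac2{b\delta}+M^3\right]\ln\frac2\delta\right).
\label{tstar}
\end{equation}

To prove this, note that $z\le1/60$ implies $\epsilon_p-\mu_L>k_BT_L$. Hence, for every mode,
\begin{equation}
\ln\frac{z_{Lp}}{z_{Rp}}=\frac{eV}{k_BT_R}
+\frac{\epsilon_p-\mu_L}{k_BT_L}\frac{\Delta T}{T_R}\ge b .
\label{aff}
\end{equation}
Corresponding terms of $\Gamma_+$ and $\Gamma_-$ have the ratio $z_{Lp}/z_{Rp}$. So $\mathcal A\ge b$ and $1-e^{-\mathcal A}\ge b/2$. Our choices give $q\le b\delta/16$ and $\eta=b\delta/12$, and the last term of Eq.~\eqref{fidt} is at most $\delta/2$. The first term is at most $\delta/2$ once $t\ge t_*=2\tau\log_2(4/\delta)$.

The band has width at most $k_BT_L$, so $z_{Lp}\ge z/3$ and $f_{Lp}\ge z/6$. Since $f_{Rp}\le f_{Lp}$, Eq.~\eqref{Gamma} gives $\Gamma_+\ge\gamma z/12$, and thus $\Gamma_+-\Gamma_-\ge\gamma zb/24$. Inserting this and $K\le2b^{-1}\ln(16/b\delta)$ into Eq.~\eqref{tau} gives Eq.~\eqref{tstar}, which completes the proof.

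GHZ states and cluster states on a lattice have $g=O(n)$, so they are obtained with polynomial resources. Mixed targets are obtained by purifying them. For a Bell pair the concurrence is at least $2F-1$ \cite{VV}, and so at least $1-2\delta$.

\subsection{Operation under an applied voltage}

At equal temperatures Eq.~\eqref{aff} gives $\mathcal A=eV/k_BT$ exactly, and
\begin{equation}
q=\exp\left(-2^m\,eV/k_BT\right).
\end{equation}
Each counter spin doubles the voltage felt by the target. For example, $eV=0.1\,k_BT$ and $m=7$ give $q<3\times10^{-6}$, whatever the target and the value of $n$.

This amplification follows from a conservation law that holds beyond the master equation. Let $\hat D$ equal $D(x)$ on the empty state $\ket x$. On a sector coupled to the left lead at $x$ let it equal $D(x)$, and on a sector coupled to the right lead at $x'$ let it equal $D(x')+1$. By (a) the two definitions agree on links. Then $\hat D$ commutes with $H_S$ and with tunneling to the left lead, and it drops by one when an electron enters the right lead. So $\hat D+\hat N_R$ is conserved by the full Hamiltonian of network and leads, where $\hat N_R$ counts the electrons in the right lead.

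Since $0\le\hat D\le K(n+1)$, the net number of electrons transferred never exceeds $K(n+1)$, at any tunneling strength and with cotunneling included. The ideal machine thus consumes a finite amount of electrical work, at most $K(n+1)eV$, and then holds its output without drawing power.

\subsection{Operation under a temperature gradient}

At $V=0$ the main result applies with $b=\min\{1,\Delta T/T_R\}$. An arbitrarily small temperature difference is therefore enough to generate strong multipartite entanglement without filtering, which answers a question raised in Ref.~\cite{Tavakoli20}.

Some bias is necessary. For $V=0$ and $\Delta T=0$ we have $\mathcal A=0$, so $P(x)$ and $P(p;v)$ do not depend on $x$ and $v$. Tracing $\sum_v\ket{p;v}\bra{p;v}$ over the orbitals gives the identity, and the impurities are exactly maximally mixed at every temperature. All of the entanglement is due to the bias.

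\subsection{Role of onsite energy ($\epsilon$), exchange coupling ($J$) and noise}
\label{sec:local}

Raising $\epsilon$ lowers $z$. The network is then empty for more of the time, which improves the bound \eqref{fid} but slows the preparation in proportion to $1/z$.

The exchange scale $J$ may be far below $k_BT$. In that regime one often uses a local master equation, as in Ref.~\cite{Khandelwal25}. Its jump operators are the creation and annihilation operators $d^\dagger_{\alpha\nu}$ and $d_{\alpha\nu}$ on the contacted channels, with rates $\gamma f_\alpha$ and $\gamma(1-f_\alpha)$ evaluated at the energy $\epsilon$. Equation~\eqref{fid} holds there too. With $z_\alpha=f_\alpha/(1-f_\alpha)$ and $e^{\mathcal A}=z_L/z_R$, the state
\begin{equation}
\rho\propto e^{-\mathcal A\hat D}z_L^{\hat N}
\end{equation}
commutes with $H_S$ and obeys $\rho\,d^\dagger_{\alpha\nu}=z_\alpha d^\dagger_{\alpha\nu}\rho$. The two dissipators of each channel therefore cancel, so $\rho$ is stationary, and it has the populations \eqref{occ} and \eqref{pop}. It is also unique. A subspace invariant under $X$ and the local jump operators is invariant under $H_S$, hence under the operators \eqref{jumps} and their adjoints, and Sec.~\ref{sec:unique} applies.

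Finally, suppose that a Lindblad term $\mathcal N$ is added to Eq.~\eqref{ME}, with $\|\mathcal N\rho\|_1\le\kappa$ for all states. It may describe impurity decoherence or imperfect contact polarization. By Duhamel's formula, the perturbed and ideal evolutions differ by at most $\kappa t_*$ in trace norm over an interval $t_*$. The main result holds for every initial state, so we can apply it to the last such interval and obtain
\begin{equation}
1-F(t)\le\delta+\kappa t_*/2\qquad(t\ge t_*).
\end{equation}

\subsection{Exact maximal entanglement with a single dot}

For two impurities there is a much smaller machine. We return to the geometry of Ref.~\cite{Das}, with one dot between a spin-up left lead and a spin-down right lead, and allow the two impurities to have any spin $I$. We use the local master equation in the ideal limit of Ref.~\cite{Khandelwal25}, namely $U\to\infty$, $f_L=1$ and $0<f_R<1$. The jump operators are then proportional to $\ket\uparrow\bra0$, $\ket\downarrow\bra0$ and $\ket0\bra\downarrow$, where $\ket0$ is the empty dot. We take exchange couplings of opposite sign and add static fields,
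\begin{equation}
\begin{split}
H={}&\epsilon\hat N+J\,\mathbf S\cdot(\mathbf I_1-\mathbf I_2)\\
&-\tfrac J2(I_1^z-I_2^z)+\Omega(I_1^x-I_2^x).
\end{split}
\end{equation}
\emph{For all $J,\Omega\ne0$, the unique steady state is}
\begin{equation}
\ket\uparrow\otimes\frac1{\sqrt{2I+1}}\sum_{k=-I}^{I}\ket{k,-k},
\label{dark}
\end{equation}
where $k$ denotes the eigenvalue of $I^z$. For $I=1/2$ this is the Bell state $\ket{\Psi^+}$ that Ref.~\cite{Das} obtains in one trial out of three. For larger $I$ it is maximally entangled in dimension $2I+1$.

To show this, rotate impurity 2 by $\pi$ about the $z$ axis. With $\boldsymbol\Sigma=\mathbf I_1+\mathbf I_2$ and $\Lambda=I_1^z-I_2^z$, the Hamiltonian becomes
\begin{equation}
\begin{split}
H={}&\epsilon\hat N+\tfrac J2(S^+\Sigma^-+S^-\Sigma^+)\\
&+J(S^z-\tfrac12)\Lambda+\Omega\Sigma^x ,
\end{split}
\end{equation}
and the impurity state in Eq.~\eqref{dark} becomes the singlet of $\boldsymbol\Sigma$. The state \eqref{dark} is an eigenstate of $H$ and is annihilated by all three jump operators, so it is stationary.

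Let $\mathcal V\neq0$ be invariant under $X$ and the jump operators. Products of the latter give the projectors on $\ket0$ and $\ket\downarrow$. Hence $\mathcal V$ is invariant under $H$ and splits as $\bigoplus_a\ket a\otimes\mathcal V_a$, with $a=0,\uparrow,\downarrow$. The jumps give $\mathcal V_0=\mathcal V_\downarrow\subseteq\mathcal V_\uparrow$, and the spin-flip term gives $\Sigma^+\mathcal V_\uparrow\subseteq\mathcal V_0$.

The space $\mathcal V_0$ is thus invariant under $\Sigma^+$. It is also invariant under the empty and spin-down blocks of $H$, which are $\Omega\Sigma^x-J\Lambda/2$ and $\epsilon+\Omega\Sigma^x-J\Lambda$. So it is invariant under $\Lambda$ and all components of $\boldsymbol\Sigma$, hence under $I_i^z$ and $[I_i^z,\Sigma^\pm]=\pm I_i^\pm$. Therefore $\mathcal V_0$ is the whole impurity space or zero. In the first case $\mathcal V_\uparrow$ contains the singlet. In the second, $\mathcal V_\uparrow\ne0$ is annihilated by $\Sigma^+$ and invariant under $\Sigma^x$. It then carries a representation of $\boldsymbol\Sigma$ with $\Sigma^+=0$, and is spanned by the singlet.

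The support of every nonzero positive stationary operator thus contains the state \eqref{dark}. If there were another steady state, we could subtract from it the largest multiple of the projector on \eqref{dark} that preserves positivity. The remainder would violate this property, which proves uniqueness.

Related dark states arise under collective decay \cite{Stannigel} and in spin-blockaded dots \cite{Schuetz}. In Ref.~\cite{Stannigel}, the detuning or chirality that makes the steady state unique also moves it away from the singlet. Here the exchange field of the blocked electron cancels the gradient, which acts only when the dot is empty or spin-down.

\subsection{Limits on exact generation}

The error $\delta$ in the main result cannot be set to zero. At finite bias and nonzero temperatures, each jump operator is accompanied by its adjoint. The support of a steady state is then invariant under $H$, $L_k$ and $L_k^\dagger$, and so is its orthogonal complement. A nonzero complement would carry a second steady state. A unique steady state therefore has full rank, and $F<1$.

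For $\ket{\rm GHZ}=(\ket{0^n}+\ket{1^n})/\sqrt2$, even an infinite bias does not help a machine with local dissipation. The argument is of the type used by Ticozzi and Viola \cite{Ticozzi}. Consider any finite-dimensional machine in which each term of $H$, $L_k$ and $L_k^\dagger L_k$ flips at most two target qubits. This includes two-body Hamiltonians with one-qubit jump operators, as well as the occupation-dependent jumps of Ref.~\cite{Khandelwal25}. \emph{If $n\ge5$ and $\chi\otimes\ket{\rm GHZ}\bra{\rm GHZ}$ is stationary, where $\chi$ is a state of the rest of the machine, then so is $\chi\otimes\ket{0^n}\bra{0^n}$.}

Indeed, let $\ket\varphi$ lie in the support of $\chi$, and let $Y$ be $X$ or any $L_k$. By Sec.~\ref{sec:unique}, $Y\ket\varphi\ket{\rm GHZ}=\ket{\varphi'}\ket{\rm GHZ}$ for some $\ket{\varphi'}$. The vector $Y\ket\varphi\ket{0^n}$ involves only strings with at most two ones, and $Y\ket\varphi\ket{1^n}$ only strings with at least $n-2\ge3$ ones. Hence $Y\ket\varphi\ket{0^n}=\ket{\varphi'}\ket{0^n}$. The stationarity conditions for the two states are then the same equation for $\chi$. An exact GHZ state is consequently never the unique output of such a machine.

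\section{Conclusion}

Autonomous entanglement generation is restricted neither to special families of states nor to large biases. We constructed a quantum dot machine with static two-body couplings that approximates any state of uncoupled impurity spins, under any nonzero voltage or temperature difference. Its steady state is unique and known in closed form, and the target is reached in polynomial time whenever it has a polynomial circuit. In the ideal limit, a single dot raises the concurrence of Ref.~\cite{Das} from $1/3$ to one and gives maximal entanglement in any dimension.

The universal machine is a construction in principle. Even for small targets it needs many dots under a common Coulomb blockade. Each impurity couples to several dots, and the couplings must be accurately matched and of both signs. Apart from the conservation law, our statements concern the weak-coupling master equations. It remains open how far the number of dots can be reduced for particular targets such as cluster states, and whether universality survives with short-range Coulomb repulsion alone.

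\end{document}
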